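\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\PR{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\QNR{Q_{\mathrm{NR}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{\normalfont\scshape Theorem}
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\newtheorem{lemma}{\normalfont\scshape Lemma}[section]
\newtheorem{rmk}[lemma]{\normalfont\scshape Remark}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{0.5em}{}

\title{\scshape\Large a short proof of the bandwidth asymptotics\\ for periodic approximations}
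\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
Haeming showed that the Lyapunov exponent of an ergodic Schr\"odinger operator bounds the rate at which the bands of its periodic approximations shrink, and that the bound is attained under a non-resonance condition which holds for i.i.d.\ potentials. We derive each of these two results from an elementary inequality for the derivative of the discriminant. The lower bound on the bandwidths then needs nothing deeper than Birkhoff's theorem, and the upper bound needs no localisation of eigenvectors. As a by-product, we remove the eigenvalue separation hypothesis from the theorem that localisation centres can be chosen independently of the Floquet number.
\end{abstract}

\section*{Introduction}

Consider the operators
\begin{equation}\label{op}
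(H_\omega\psi)(x)=\psi(x-1)+\psi(x+1)+f(T^x\omega)\psi(x)
\end{equation}
on $\ell^2(\Z)$, where $T$ is an invertible ergodic transformation of a probability space $(\Omega,\mathcal F,\PR)$ and $f$ is real and measurable, with $R=\sup|f|<\infty$. Two cases are of particular interest: (I) the values $f(T^x\omega)$ are i.i.d.\ and not almost surely constant; (II) $T$ is the rotation of $\R/\Z$ by an irrational $\alpha$. If $\Phi_{\omega,q}(z)$ is the transfer matrix across $[0,q-1]$, the Lyapunov exponent is
\begin{equation}\label{lyap}
\gamma(z)=\lim_{q\to\infty}q^{-1}\E\log\|\Phi_{\omega,q}(z)\|=\inf_{q\geq1}q^{-1}\E\log\|\Phi_{\omega,q}(z)\|\geq0,\qquad z\in\C.
\end{equation}
By continuity of $\gamma$ we always mean continuity of its restriction to $\R$.

Repeating the values of the potential on $[0,q-1]$ produces a $q$-periodic potential $V_{\omega,q}$ and an operator $H_{\omega,q}$. We write $B^{(j)}_{\omega,q}$, $1\leq j\leq q$, for its bands in increasing order, $b^{(j)}_{\omega,q}$ for their centres and $m$ for Lebesgue measure. As $\varkappa$ varies, the $j$-th band is traced out by the $j$-th eigenvalue $E^{(j)}_{\omega,\varkappa}$ of the Floquet matrix
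\begin{equation}\label{floquet}
(H_q[\omega,\varkappa]\psi)(x)=e^{i\varkappa}\psi(x-1)+e^{-i\varkappa}\psi(x+1)+V_{\omega,q}(x)\psi(x),\qquad x\in\Z_q=\Z/q\Z.
\end{equation}
In case (II) one may instead take rationals $\alpha_s=p_s/q_s\to\alpha$ and use the $q_s$-periodic potentials $f(\omega+x\alpha_s)$. Their bands and centres are denoted by $B_\omega^{(\alpha_s,j)}$ and $b_\omega^{(\alpha_s,j)}$.

A bandwidth records how far an eigenvalue moves between periodic and anti-periodic boundary conditions. Edwards and Thouless \cite{ET} proposed its exponential smallness as a test for localisation. Estimates on the size of periodic spectra were developed by Last \cite{L92,L93}, and a short proof that every band has length at least $e^{-Cq}$ is given in \cite[Appendix A]{BDFY}. The sharp rate for individual bands was found by Haeming \cite{H}. Our purpose is to give simpler proofs of the results of that paper, which we state with their original numbering.

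\begin{thm}\label{lower}
Suppose that the operator \eqref{op} has a continuous Lyapunov exponent.

\emph{(a)} Almost surely,
\[
\limsup_{q\to\infty}\max_{j}\big(-q^{-1}\log m(B^{(j)}_{\omega,q})-\gamma(b^{(j)}_{\omega,q})\big)\leq0.
\]

\emph{(b)} If $T$ is a uniquely ergodic homeomorphism of a compact metric space and $f$ is continuous at almost every point, then
\[
\limsup_{q\to\infty}\sup_{j,\omega}\big(-q^{-1}\log m(B^{(j)}_{\omega,q})-\gamma(b^{(j)}_{\omega,q})\big)\leq0.
\]

\emph{(c)} In case \emph{(II)}, if $f$ is continuous at almost every point and $\alpha_s=p_s/q_s\to\alpha$, then
\[
\limsup_{s\to\infty}\sup_{j,\omega}\big(-q_s^{-1}\log m(B^{(\alpha_s,j)}_{\omega})-\gamma(b^{(\alpha_s,j)}_{\omega})\big)\leq0.
\]
\end{thm}

\begin{rmk}
No regularity of $f$ is stated for (b) and (c) in \cite{H}, but the proof there uses that $f$ is continuous. Both assertions fail for merely measurable $f$; see Remark \ref{counter}.
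\end{rmk}

For the converse, fix a compact interval $K\supseteq[-R-3,R+3]$, for instance the one used in \cite{H}, and set $\Lambda=\log(1+R+\max_{E\in K}|E|)>1$. For $E\in K$ the one-step transfer matrices and their inverses have norm at most $e^\Lambda$, so $\gamma\leq\Lambda$ on $K$. Constants may depend on $K$ and on the family \eqref{op}.

Given $\varepsilon>0$ and $n\geq1$, call a site $x$ \emph{non-resonant at $E$} if the Green function $G=(H_{\omega,q}\upharpoonright[x-n,x+n]-E)^{-1}$ exists and
\begin{equation}\label{nonres}
|G(x,x\pm n)|<e^{-(\gamma(E)-\varepsilon)n}
\end{equation}
for both signs, and \emph{resonant} otherwise. This depends only on $x$ modulo $q$. The event $\QNR(\varepsilon,n,q)$ occurs if, for each $E\in K$, any two resonant sites $x,y$ satisfy $\|x-y\|_q\leq2n$, where $\|x\|_q=\operatorname{dist}(x,q\Z)$.

\begin{thm}\label{upper}
Suppose that the operator \eqref{op} has a continuous Lyapunov exponent, and let $\varepsilon>0$. There is $q_0(\varepsilon)$ such that for all $q>q_0$, $1\leq n\leq\varepsilon q/(9\Lambda)$ and $\omega\in\QNR(\varepsilon,n,q)$,
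\[
\min_j\big(-q^{-1}\log m(B^{(j)}_{\omega,q})-\gamma(b^{(j)}_{\omega,q})\big)\geq-3\varepsilon.
\]
\end{thm}

\begin{rmk}
We have dropped the assumption $e^{-\frac12n\min\gamma}<\frac12$ of \cite{H}. On the other hand, a bound of the form $n\leq c\varepsilon q$ is not stated in \cite{H}, although it is used there when the localisation lemma is applied at the site opposite the centre. We have not optimised $c$, but some restriction is unavoidable. If $n\geq q/4$ then $\QNR=\Omega$. An i.i.d.\ potential with values $0$ and $1$ vanishes on $[0,q-1]$ with positive probability, and then some band has length at least $4/q$, although $\min\gamma>0$ by Furstenberg's theorem \cite{F}.
\end{rmk}

In the i.i.d.\ case the non-resonance condition is very likely to hold, so the two theorems determine the rate exactly.

\begin{prop}\label{likely}
In case \emph{(I)}, each $\varepsilon>0$ admits $c>0$ and $n_0$ such that $\PR(\QNR(\varepsilon,n,q))>1-q^2e^{-cn}$ for all $n>n_0$ and all $q$.
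\end{prop}

\begin{cor}\label{iid}
In case \emph{(I)}, almost surely,
\[
\lim_{q\to\infty}\max_j\big|-q^{-1}\log m(B^{(j)}_{\omega,q})-\gamma(b^{(j)}_{\omega,q})\big|=0.
\]
\end{cor}

The last result concerns eigenvectors and is not needed for the preceding ones. It was proved in \cite{H} under the further assumption that the eigenvalues of $H_q[\omega,0]$ are at least $e^{-\varepsilon q/10}$ apart. This assumption turns out to be superfluous, so we neither need nor reprove the estimate of its probability in \cite[Section 5]{H}.

\begin{thm}\label{loc}
Let $0<4\varepsilon<\inf_\R\gamma$ and $C=10\Lambda/\varepsilon$. There is $q_0(\varepsilon)$ with the following property. For $q>q_0$, $n\geq1$, $\omega\in\QNR(\varepsilon,n,q)$ and $1\leq j\leq q$, there is a site $\nu$ such that, for every $\varkappa$, every unit eigenvector $\psi$ of $H_q[\omega,\varkappa]$ with eigenvalue $E^{(j)}_{\omega,\varkappa}$ satisfies
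\[
|\psi(x)|<e^{-(\gamma(E^{(j)}_{\omega,0})-3\varepsilon)\|x-\nu\|_q}\qquad\text{whenever }\|x-\nu\|_q>Cn.
\]
\end{thm}

Let us compare the methods. In \cite{H}, Theorem \ref{lower}(a) is obtained from the Craig--Simon theorem \cite{CS}, Egoroff's theorem and the Remez and Markov inequalities, while (b) and (c) require a separate argument based on Furman's theorem. We use instead that the discriminant has real zeros, so that its derivative is controlled by its value at one non-real point. At such a point, convergence of moments suffices, and this settles the three cases together. Expressing growth through the distribution of zeros is the idea behind the Thouless formula \cite{T,AS}, and complex energies have been used for band estimates before, through Cauchy's formula, in \cite{FL}.

Theorem \ref{upper} is proved in \cite{H} by localising the Floquet eigenvectors and differentiating the eigenvalues in $\varkappa$. We only need to exhibit one growing solution. That large transfer matrices force thin bands is a known principle, see Avila \cite[Lemma 2.4]{A} and also \cite{L93,BJLP}; Lemma \ref{minors} is a version that uses only linear algebra. For Proposition \ref{likely} we claim no new idea: we shorten the argument of \cite{H}, which builds on Jitomirskaya and Zhu \cite{JZ}.

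\medskip
\emph{Structure}. Sections \ref{s1} and \ref{s2} contain the proofs of Theorems \ref{lower} and \ref{upper}. Theorem \ref{loc} is deduced in Section \ref{s3}. Section \ref{s4} treats i.i.d.\ potentials, and contains the only proofs that rely on the theory of random matrix products.

\section{Lower bounds.}\label{s1}

Let $v:\Z\to[-R,R]$ have period $q\geq3$, and let $H[\varkappa]$ be the matrix \eqref{floquet} with potential $v$. For a solution of
\begin{equation}\label{eq}
u(x-1)+u(x+1)+v(x)u(x)=zu(x),\qquad x\in\Z,
\end{equation}
put $U(x)=(u(x),u(x-1))^\intercal$. The transfer matrices are defined by $U(y)=\Phi(y,x;z)U(x)$. They have determinant one, and hence norm at least one. The discriminant $D(z)=\Tr\Phi(x+q,x;z)$ does not depend on $x$. We use two textbook facts of Floquet theory: $D$ maps each band monotonically onto $[-2,2]$, and
\begin{equation}\label{char}
\det(z-H[\varkappa])=D(z)-2\cos(q\varkappa).
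\end{equation}
In particular $D(z)=\prod_{k=1}^q(z-t_k)$, where $t_1,\dots,t_q\in K$ are the eigenvalues of $H[\frac{\pi}{2q}]$.

\begin{lemma}\label{offaxis}
For every band $B$ with centre $b$, and every $\delta>0$,
\[
m(B)\geq\frac{\delta}{q}\min\big\{1,|D(b+i\delta)|^{-1}\big\}.
\]
\end{lemma}

\begin{proof}
We may assume $m(B)\leq\delta/q$. Put $z=b+i\delta$. Since $t_k$ is real, $|z-t_k|\geq\max\{\delta,|b-t_k|\}$. Thus $|E-t_k|\leq(1+\frac1q)|z-t_k|$ for $E\in B$, and
\[
|D'(E)|\leq\sum_{k}\prod_{l\neq k}|E-t_l|\leq e\sum_k\frac{|D(z)|}{|z-t_k|}\leq\frac{4q}{\delta}|D(z)|.
\]
The claim follows from $\int_B|D'|=4$.
\end{proof}

Let $N_v=q^{-1}\sum_k\delta_{t_k}$, and let $N$ be the density of states, defined by $\int h\,dN=\E\langle h(H_\omega)\delta_0,\delta_0\rangle$. Both are probability measures on $K$. The next lemma is standard (compare \cite{AS}), and we postpone its short proof.

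\begin{lemma}\label{dos}
Under the respective hypotheses of Theorem \ref{lower}, $N_v\to N$ weakly along each of the following sequences of potentials:
\emph{(a)} $V_{\omega,q}$, for almost every $\omega$;
\emph{(b)} $V_{\omega_q,q}$, for any points $\omega_q$;
\emph{(c)} $x\mapsto f(\omega_s+x\alpha_s)$, for any points $\omega_s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $\varepsilon>0$. By \eqref{lyap}, $\gamma$ is an infimum of continuous functions on $\C$, hence upper semicontinuous. As it is continuous on $K$, the set of $(E,\delta)\in K\times\R$ satisfying
\begin{equation}\label{usc}
\gamma(E+i\delta)<\gamma(E)+\varepsilon
\end{equation}
is a relatively open neighbourhood of the compact set $K\times\{0\}$. So we can fix $\delta>0$ for which \eqref{usc} holds for all $E\in K$.

Along any sequence from Lemma \ref{dos}, and for $z\in K+i\delta$,
\[
q^{-1}\log|D(z)|=\int\log|z-t|\,dN_v(t)\longrightarrow L(z):=\int\log|z-t|\,dN(t).
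\]
On $K+i\delta$ these functions are uniformly bounded and $\delta^{-1}$-Lipschitz, so the convergence is uniform there. Taking expectations in case (a) and using $|D|\leq2\|\Phi_{\omega,q}\|$, we get $L(z)\leq\gamma(z)$. Hence, far enough along the sequence, $|D(E+i\delta)|\leq e^{(\gamma(E)+2\varepsilon)q}$ for all $E\in K$. Lemma \ref{offaxis} now gives
\[
m(B)\geq\delta q^{-1}e^{-(\gamma(b)+2\varepsilon)q}
\]
for all bands at once. Since $\varepsilon$ and the points $\omega_q$, $\omega_s$ are arbitrary, all three statements follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dos}]
It is enough to check convergence of the $k$-th moment for each $k$. Summing over closed walks of length $k$ gives a polynomial $\Pi$, depending only on $k$, such that
\[
F(\omega):=\langle H_\omega^k\delta_0,\delta_0\rangle=\Pi\big(f(T^{-k}\omega),\dots,f(T^k\omega)\big).
\]
The $k$-th moment of $N$ is $\E F$. When $q>k$, a closed walk of length $k$ cannot wind around $\Z_q$, so the phases cancel and
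\begin{equation}\label{moment}
\int t^k\,dN_v=\frac1q\Tr H[\tfrac\pi{2q}]^k=\frac1q\sum_{x=0}^{q-1}\Pi\big(v(x-k),\dots,v(x+k)\big).
\end{equation}
For $v=V_{\omega,q}$, all but $2k$ of these bounded summands equal $F(T^x\omega)$, and Birkhoff's theorem gives (a).

In (b), the measures $q^{-1}\sum_{x=0}^{q-1}\delta_{T^x\omega_q}$ converge weakly to $\PR$, because every limit point is invariant. As $F$ is bounded and continuous almost everywhere, its integrals against them tend to $\E F$.

In (c), the points $\omega_s+x\alpha_s$, $0\leq x<q_s$, are evenly distributed over a coset of a finite subgroup of $\R/\Z$, whose order tends to infinity because $\alpha\notin\Q$. Thus $q_s^{-1}\sum_x\delta_{(\omega_s+x\alpha_s,\alpha_s)}\to m\otimes\delta_\alpha$ weakly. Now \eqref{moment} is the integral against this measure of $(\theta,\beta)\mapsto\Pi(f(\theta-k\beta),\dots,f(\theta+k\beta))$, which is bounded, and continuous at $(\theta,\alpha)$ for almost every $\theta$. The limit is again $\E F$.
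\end{proof}

\begin{rmk}\label{counter}
In case (II), let $f=10$ at the non-zero points of $(\Q\cup\alpha\Z)\bmod1$ and $f=0$ elsewhere. Then $\gamma$ is the exponent of the free Laplacian, which is continuous and vanishes on $[-2,2]$. At $\omega=0$, both kinds of approximation (with $\alpha_s$ in lowest terms) have the period $(0,10,\dots,10)$. By the min-max principle the lowest band lies in $[-2,0]$, while $q-1$ zeros of $D$ are at least $8$. This band therefore has length at most $4\cdot8^{1-q}$, so the conclusions of (b) and (c) fail for this measurable $f$.
\end{rmk}

\section{Upper bound.}\label{s2}

From now on $v=V_{\omega,q}$. Write $P_{[x,y]}(E)=\det(E-H_{\omega,q}\upharpoonright[x,y])$. The counterpart of Lemma \ref{offaxis} comes from a classical sign property of these determinants.

\begin{lemma}\label{minors}
If $E$ lies in a band, then $\|\Phi(x+q,x;E)\|\leq2+|D'(E)|$ for every $x$.
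\end{lemma}

\begin{proof}
Choose $\varkappa$ so that $E-H[\varkappa]$ is singular. Its adjugate is Hermitian of rank at most one, so no two diagonal entries of the adjugate have opposite signs. These entries are the minors $P_{[y+1,y+q-1]}(E)$, $y\in\Z_q$, and differentiating \eqref{char} shows that their sum is $D'(E)$. The usual formula for the entries of $\Phi=\Phi(x+q,x;E)$ gives $\Phi_{21}=P_{[x,x+q-2]}(E)$ and $-\Phi_{12}=P_{[x+1,x+q-1]}(E)$, which are two of these minors. Hence $|\Phi_{21}-\Phi_{12}|\leq|D'(E)|$. Since $\det\Phi=1$ and $|\Tr\Phi|\leq2$,
\[
\|\Phi\|^2\leq\sum_{k,l}\Phi_{kl}^2=(\Tr\Phi)^2+(\Phi_{21}-\Phi_{12})^2-2\leq2+D'(E)^2.\qedhere
\]
\end{proof}

It remains to find a starting point from which the transfer matrix over one period is large.

\begin{lemma}\label{growth}
For each $\varepsilon>0$ there is $q_1(\varepsilon)$ with the following property. Let $q>q_1$, $n\geq1$, $\omega\in\QNR(\varepsilon,n,q)$ and $E\in K$, and put $\ell=n+1$ and $g=\gamma(E)-2\varepsilon$. Then there is a site $\nu$ such that
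\begin{equation}\label{step}
\max_\pm\|\Phi(x\pm\ell,x;E)\xi\|\geq2e^{g\ell}\|\xi\|\qquad\text{whenever }\xi\in\C^2,\ \|x-\nu\|_q\geq2\ell,
\end{equation}
and
\begin{equation}\label{period}
\|\Phi(\nu+2\ell+q,\nu+2\ell;E)\|\geq e^{gq-8\Lambda\ell}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $B$ be a band with centre $b$. The mean value theorem, applied to $D$ on the interval of length $m(B)/q$ centred at $b$, gives $E\in B$ with $|E-b|\leq m(K)/q$ and $m(B)|D'(E)|\leq4q$. By Lemma \ref{minors} and \eqref{period},
\begin{equation}\label{thin}
m(B)\leq(4q+2m(K))\,e^{-(\gamma(E)-2\varepsilon)q+8\Lambda\ell}.
\end{equation}
Since $8\Lambda n\leq\frac89\varepsilon q$ and $\gamma$ is uniformly continuous on $K$, we obtain $-q^{-1}\log m(B)\geq\gamma(b)-\frac{26}{9}\varepsilon-o(1)$ as $q\to\infty$, uniformly in $n$, $\omega$ and $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
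We first note that for fixed $n$ the event $\QNR(\varepsilon,n,q)$ is empty when $q$ is large. By Cramer's rule, $x$ is resonant at $E$ exactly when
\begin{equation}\label{cramer}
\max\big\{|P_{[x-n,x-1]}(E)|,|P_{[x+1,x+n]}(E)|\big\}\geq e^{-(\gamma(E)-\varepsilon)n}|P_{[x-n,x+n]}(E)|.
\end{equation}
For any values in $[-R,R]^{2n+1}$ of the potential on $[x-n,x+n]$, comparing degrees shows that $P_{[x+1,x+n]}/P_{[x-n,x+n]}$ has a pole, which lies in the interior of $K$. So \eqref{cramer} holds strictly at some $E\in K$, and at this $E$ it persists for nearby potentials. By compactness there is a finite set $X\subset K$, depending only on $\varepsilon$ and $n$, such that every site is resonant at some $E\in X$. On $\QNR$ each energy has at most $4n+1$ resonant sites in $\Z_q$, which forces $q\leq(4n+1)\#X$. Taking $q_1$ large, we may therefore assume that $\varepsilon n\geq\Lambda+\log4$.

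Let $\nu$ be a site resonant at $E$, or any site if there is none. If $\|x-\nu\|_q\geq2\ell$, then both $y=x$ and $y=x-1$ are non-resonant. With $G$ the Green function of $[y-n,y+n]$, every solution of \eqref{eq} at energy $E$ obeys
\[
u(y)=-G(y,y-n)u(y-\ell)-G(y,y+n)u(y+\ell).
\]
By \eqref{nonres} and the triangle inequality in $\C^2$,
\[
\|U(x)\|\leq e^{-(\gamma(E)-\varepsilon)n}\big(\|U(x-\ell)\|+\|U(x+\ell)\|\big).
\]
This proves \eqref{step}, because $e^{(\gamma(E)-\varepsilon)n}=e^{g\ell+\varepsilon n-g}\geq4e^{g\ell}$.

For \eqref{period} we may assume $g>0$ and $q>8\ell$, since otherwise its right-hand side is at most one. Write $w_r=\|U(\nu+r\ell)\|$ and $k=\lfloor q/\ell\rfloor$. As transfer matrices have norm at least one, some solution has $w_1\leq w_2=1$. By \eqref{step},
\[
\max\{w_{r-1},w_{r+1}\}\geq2e^{g\ell}w_r,\qquad 2\leq r\leq k-2.
\]
If $w_{r-1}\leq w_r$, the maximum must be $w_{r+1}$, and in particular $w_r\leq w_{r+1}$. By induction, $w_{k-1}\geq e^{g(k-3)\ell}\geq e^{g(q-4\ell)}$. Fewer than $4\ell$ steps lead from $\nu+(k-1)\ell$ to $\nu+2\ell+q$, and each divides the norm by at most $e^\Lambda$. Since $g\leq\Lambda$, we get \eqref{period}.
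\end{proof}

\section{Uniform localisation.}\label{s3}

The bands are so short that \eqref{step}, once known at one energy, persists throughout the band with the same $\nu$.

\begin{proof}[Proof of Theorem \ref{loc}]
We may assume $q>2Cn$, as otherwise no site satisfies $\|x-\nu\|_q>Cn$. Then $10\Lambda\ell<\varepsilon q$. Let $B=B^{(j)}_{\omega,q}$, and take $\nu$ and $g>0$ from Lemma \ref{growth} at the energy $E_0=E^{(j)}_{\omega,0}$. The proof of \eqref{thin} used neither continuity of $\gamma$ nor an upper bound on $n$. Telescoping the products, and then using \eqref{thin} with $\gamma>4\varepsilon$, we find for $E\in B$ and large $q$ that
\[
\|\Phi(x\pm\ell,x;E)-\Phi(x\pm\ell,x;E_0)\|\leq\ell e^{\Lambda\ell}m(B)\leq(4q+2m(K))e^{-2\varepsilon q+10\Lambda\ell}\leq1.
\]
Thus \eqref{step} holds at every $E\in B$, for the same $\nu$ and $g$, with $e^{g\ell}$ in place of $2e^{g\ell}$.

If $\psi$ is as in the theorem, then $u(x)=e^{-i\varkappa x}\psi(x)$ solves \eqref{eq} at an energy in $B$, and $\|U\|\leq1$ everywhere. Start at a site $x$ with $d=\|x-\nu\|_q>Cn$. As long as the distance to $\nu$ is at least $2\ell$, one of the two jumps $\pm\ell$ multiplies $\|U\|$ by at least $e^{g\ell}$. We can make $\lfloor d/\ell\rfloor-1$ such jumps, so
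\[
|\psi(x)|\leq\|U(x)\|\leq e^{-g(d-2\ell)}<e^{-(g-\varepsilon)d},
\]
where the last step uses $2g\ell\leq4\Lambda n<\varepsilon d$.
\end{proof}

\section{Proposition 3.}\label{s4}

In case (I) we quote two published facts, both of which are also inputs to \cite{H}. The first is that $\gamma$ is continuous \cite{FK}. The second is the fixed-energy large deviation estimate of Tsay \cite[Theorem 2]{Ts}, in the form recorded in \cite[Section 2]{JZ}: for each $\eta>0$ there is $c_1>0$ such that, for all sufficiently large $k$,
\begin{equation}\label{ldt}
\sup_{E\in K}\PR\Big\{\big|k^{-1}\log|\det(E-H_\omega\upharpoonright[1,k])|-\gamma(E)\big|\geq\eta\Big\}\leq e^{-c_1k}.
\end{equation}
As in \cite{H}, we pass from one energy to all energies by testing the endpoints of the resonant intervals of one box against an independent box. We first replace $\gamma$ locally by a constant, so that these endpoints are zeros of polynomials and can be counted.

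\begin{proof}[Proof of Proposition \ref{likely}]
Cover $K$ by $M=M(\varepsilon)$ closed subintervals, on each of which $\gamma$ oscillates by at most $\varepsilon/2$. Fix one of them, $I$, and put $\tau=\exp(-(\max_I\gamma-\varepsilon)n)$. Define the compact set
\[
S_x=\big\{E\in I:\max\{|P_{[x-n,x-1]}(E)|,|P_{[x+1,x+n]}(E)|\}\geq\tau|P_{[x-n,x+n]}(E)|\big\}.
\]
By \eqref{cramer}, it contains every $E\in I$ at which $x$ is resonant. Let $Z_x$ consist of $\min I$ and the points of $I$ where equality holds in the definition of $S_x$. Each of the latter is a zero of one of two polynomials of degree $4n+2$, so $\#Z_x\leq8n+5$.

Fix $x,y$ with $\|x-y\|_q>2n$. The $4n+2$ sites of the two boxes are distinct modulo $q$, so the potential on them is i.i.d. For fixed $E\in I$ and large $n$, apply \eqref{ldt} with $\eta=\varepsilon/8$ to the three determinants defining $S_x$. Outside an event of probability $3e^{-c_1n}$, the ratio of either short determinant to the long one has modulus at most
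\[
e^{(\gamma(E)+\eta)n-(\gamma(E)-\eta)(2n+1)}<e^{-(\gamma(E)-\varepsilon/2)n}\leq\tau.
\]
Hence $\PR(E\in S_x)\leq3e^{-c_1n}$, and likewise for $S_y$.

If $S_x\cap S_y$ is non-empty, its least element belongs to $Z_x\cup Z_y$, since otherwise both inequalities would also hold slightly to the left of it. So $Z_x$ meets $S_y$, or $Z_y$ meets $S_x$. Conditioning on the potential in one box and using its independence from the other, we obtain
\[
\PR(S_x\cap S_y\neq\varnothing)\leq6(8n+5)e^{-c_1n}.
\]
Summing over $I$, $x$ and $y$ shows that $\QNR(\varepsilon,n,q)$ fails with probability at most $6M(8n+5)q^2e^{-c_1n}$. For large $n$ this is less than $q^2e^{-c_1n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iid}]
Fix $\varepsilon>0$ and take $n=\lfloor\sqrt q\rfloor$. By Proposition \ref{likely} and the Borel--Cantelli lemma, almost surely Theorem \ref{upper} applies for all large $q$. Let $\varepsilon\to0$ along a sequence and combine the result with Theorem \ref{lower}(a).
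\end{proof}

\end{document}
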